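\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\He}{\mathrm{He}}

\title{A Short Proof of the Precise Error Rates for Efficient Testing\\ in the Spiked Wigner Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Moitra and Wein determined the best tradeoff between type I and type II errors that a subexponential-time test can achieve in the spiked Wigner model, assuming a strengthened low-degree conjecture. We give a short, self-contained proof of their theorem, with the same conjecture, the same priors and the same runtimes.

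The proof adds a small multiple of the given test to a function that nearly maximizes a quadratic objective, and expands the square. The near-maximizer is built from short cycle counts, so no random matrix theory is needed. The matching low-degree bound is a Gaussian integral, and it holds for every degree $o(n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

For two known distributions, the Neyman--Pearson lemma says exactly which pairs of error probabilities a test can attain. It does not say which pairs can be attained quickly, and in high dimension the likelihood ratio may be too expensive to evaluate. Moitra and Wein~\cite{MW} gave a conditional answer to this second question for a basic random matrix problem. The purpose of this paper is to prove their theorem by a much shorter and more elementary argument.

\subsection{Spiked Wigner model}

\begin{definition}[Spiked Wigner testing problem]\label{def:model}
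Fix $\lambda\in(0,1)$ and a distribution $\pi$ on $\RR$ that has mean $0$ and variance $1$ and is subgaussian: $\EE e^{s\pi}\le e^{Cs^2}$ for some constant $C$ and all $s\in\RR$. Draw $x\in\RR^n$ with i.i.d.\ entries from $\pi$ and put $u=x/\|x\|$, with $u=0$ if $x=0$. Independently, draw a symmetric matrix $W$ whose entries on and above the diagonal are independent, with $W_{ij}\sim\cN(0,1/n)$ for $i<j$ and $W_{ii}\sim\cN(0,2/n)$. Given one matrix $Y$, the task is to decide between
\[ \QQ:\ Y=W \qquad\text{and}\qquad \PP:\ Y=\lambda uu^\top+W. \]
\end{definition}

The restriction $\lambda<1$ puts us below the threshold at which the top eigenvalue reveals the spike~\cite{FP}. The spectrum still carries some information. Set
\begin{equation}\label{eq:sigma}
\sigma^2:=\frac12\log\frac1{1-\lambda^2}=\sum_{k\ge1}\frac{\lambda^{2k}}{2k},
\qquad\text{so that}\qquad e^{\sigma^2}=(1-\lambda^2)^{-1/2},
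\end{equation}
and let
\begin{equation}\label{eq:phi}
\phi(\alpha):=1-\Phi\big(\Phi^{-1}(1-\alpha)-\sigma\big),\qquad \phi(0):=0,\quad\phi(1):=1,
\end{equation}
where $\sigma>0$ and $\Phi$ is the standard normal distribution function. Thresholding the \emph{linear spectral statistic} (LSS) $-\log\det((1+\lambda^2)I-\lambda Y)$ at asymptotic size $\alpha$ gives asymptotic power $\phi(\alpha)$~\cite{BL,CL}. We quote this fact only to explain where the curve comes from; our proof does not use it.

For bounded priors and $\lambda$ below a threshold depending on $\pi$, no test at all does better than $\phi$~\cite{ALR,EKJ}. For sufficiently sparse priors that threshold is less than $1$, and above it an exponential-time search makes both errors vanish~\cite{BMV,PWBM}. The question is whether a faster test can improve on $\phi$.

\subsection{Average-case complexity}

Unconditional lower bounds on the runtime of arbitrary tests are out of reach, so any answer needs a hardness assumption. The low-degree framework~\cite{HS,Hop,KWB} uses polynomials of degree $D$ as a stand-in for algorithms of runtime roughly $e^D$. Moitra and Wein assume a quantitative form of this correspondence for the Wigner model (Conjecture~\ref{conj} below). Their proof has three parts. It imports the central limit theorem for LSS from~\cite{CL}. It computes the limiting norm of the low-degree likelihood ratio, using tail bounds and uniform integrability. Finally, it converts a test lying above $\phi$ into a violation of the conjecture, by forming a concave envelope, discretizing it, and combining the answers of a finite family of tests.

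Nagda and Wein~\cite{NW}, building on~\cite{NR}, recently reached the same conclusion for finitely supported priors, assuming only that it is hard to make both errors vanish when $\lambda<1$. Their argument for the Wigner model begins with the reduction of~\cite{MW} and adds two amplification steps. It weakens the assumption, at the cost of a longer proof.

\subsection{Our contributions}

We reprove the main result of~\cite{MW}.

\begin{theorem}[Moitra--Wein, informal]
Under the strengthened low-degree conjecture, a test whose power at size $\alpha$ asymptotically exceeds $\phi(\alpha)$ needs time $\exp(n^{1-o(1)})$.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. We keep the strategy of~\cite{MW}, which is to match an algorithm against a sharp low-degree bound, and we simplify each of its three parts.
\begin{itemize}
\item The central limit theorem for LSS is replaced by one for cycles of bounded length, which we prove from scratch by counting vertices.
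\item The low-degree calculation is replaced by a truncated Gaussian integral. It needs neither a limit theorem nor uniform integrability.
\item The envelope construction is replaced by expanding the square of $h+\eta t$, where $t$ is the given test, $h$ approximates a likelihood ratio, and $\eta$ is small.
\end{itemize}
Besides the conjecture, we use only textbook facts: Hermite polynomials, the law of large numbers, Chernoff's bound, Wick's formula and the method of moments.

Several of the ideas have a history. Cycle expansions for this model go back to Aizenman, Lebowitz and Ruelle~\cite{ALR}, and Gaussian limits for signed cycles were developed by Banerjee~\cite{Ban} and Banerjee and Ma~\cite{BM}. Lemma~\ref{lem:cycles} is a result of that familiar kind. Janson~\cite{Jan} showed that cycle counts determine the likelihood ratio once they account for its whole second moment, and Proposition~\ref{prop:perturb} can be read as a computational version of his principle. Improving a quadratic objective by a small step in the direction of a distinguisher is standard in boosting; see, e.g.,~\cite{TTV}. The closest recent statement is in~\cite{NW}, where it is shown directly, for Gaussian models, that beating the error tradeoff of the low-degree likelihood ratio lets one beat its norm. That step is not applied there to the curve $\phi$, since it would require finding the tradeoff of the low-degree likelihood ratio itself. We claim no priority for these principles. The contribution is the short, complete route they give to the theorem.

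\subsection*{Notation}

Limits are taken as $n\to\infty$ unless stated otherwise, and implied constants may depend on any parameter other than $n$. We write $\Rightarrow$ for convergence in distribution and $z_+=\max\{z,0\}$. The letter $G$ always denotes a standard normal variable independent of everything else.

\section{Main Results}

\subsection{Background}

A \emph{test} is a sequence $t=t_n$ of possibly randomized maps from matrices to $\{0,1\}$, where $1$ is a vote for $\PP$. It \emph{asymptotically achieves} $(\alpha,\beta)\in[0,1]^2$ if
\[ \EE_\QQ[t]\le\alpha+o(1)\qquad\text{and}\qquad\EE_\PP[t]\ge\beta-o(1). \]
As in~\cite{MW}, runtime is measured in the real RAM model, and constants that do not depend on $n$ may be built into an algorithm. When an algorithm is randomized, expectations include its coins.

For a real-valued function $f$ of $Y$, define
\[ R(f):=\frac{\EE_\PP[f]}{\sqrt{\EE_\QQ[f^2]}}\qquad\text{and}\qquad J(f):=2\,\EE_\PP[f]-\EE_\QQ[f^2]. \]
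The ratio $R$ is the usual objective in the low-degree framework. We work with $J$ because it is quadratic in $f$. The inequality $2ab-b^2\le a^2$, with $a=R(f)$ and $b=\sqrt{\EE_\QQ[f^2]}$, gives
\begin{equation}\label{eq:JR}
J(f)\le R(f)^2.
\end{equation}

\subsection{Our Approach}

We state the ingredients here and deduce the theorem from them. They are proved in Section~\ref{sec:proofs}.

\subsubsection{Step 1: An efficient statistic}

A \emph{$k$-cycle} is a sequence $\gamma=(i_1,\ldots,i_k)$ of distinct elements of $\{1,\ldots,n\}$. Its \emph{edges} are the unordered pairs $\{i_1,i_2\},\ldots,\{i_k,i_1\}$. Thus a $1$-cycle has a single loop and a $2$-cycle has a single edge. Define
\[ Y_\gamma:=Y_{i_1i_2}Y_{i_2i_3}\cdots Y_{i_ki_1}-\frac1n\One_{k=2},
\qquad C_k(Y):=\sum_{k\text{-cycles }\gamma}Y_\gamma. \]

\begin{lemma}\label{lem:cycles}
Fix $K\ge1$. Then $C_1(Y),\ldots,C_K(Y)$ converge jointly in distribution to independent Gaussians. The $k$th limit is $\cN(0,2k)$ under $\QQ$ and $\cN(\lambda^k,2k)$ under $\PP$.
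\end{lemma}

We combine these counts into one statistic, computable in time $O(n^K)$:
\[ Z_K:=\frac1{\sigma_K}\sum_{k=1}^K\frac{\lambda^k}{2k}\,C_k(Y),\qquad\text{where}\quad \sigma_K:=\bigg(\sum_{k=1}^K\frac{\lambda^{2k}}{2k}\bigg)^{1/2}. \]
By Lemma~\ref{lem:cycles} and~\eqref{eq:sigma},
\begin{equation}\label{eq:Z}
Z_K\Rightarrow\cN(0,1)\text{ under }\QQ,\qquad Z_K\Rightarrow\cN(\sigma_K,1)\text{ under }\PP,\qquad \lim_{K\to\infty}\sigma_K=\sigma.
\end{equation}
In particular, thresholding $Z_K$ achieves any point strictly below $\phi$ in polynomial time, once $K$ is large enough.

\subsubsection{Step 2: A matching low-degree bound}

\begin{lemma}\label{lem:lowdeg}
If $D=o(n)$, then
\[ \limsup_{n\to\infty}\ \sup_{\deg g\le D}R(g)^2\le e^{\sigma^2}, \]
where the supremum is over nonzero polynomials $g$ in the entries of $Y$.
\end{lemma}

The corresponding bound in~\cite{MW} is stated for $D=o(n/\log n)$. It is also shown there that the bound can fail when $D$ is of order $n$.

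\subsubsection{Step 3: The conjecture}

The following is the hypothesis of~\cite{MW}, in the corrected form that requires bounded outputs.

\begin{conjecture}[Moitra--Wein]\label{conj}
In the setting of Definition~\ref{def:model}, let $0<\delta_1<\delta_2$ and $B\ge1$ be constants. If $f=f_n$ takes all its values in $[1/B,B]$ and can be computed in time $\exp(O(n^{\delta_1}))$, then
\[ \limsup_{n\to\infty}R(f)\le\limsup_{n\to\infty}\ \sup_{\deg g\le n^{\delta_2}}R(g). \]
\end{conjecture}

As in~\cite{MW}, we apply the conjecture to functions $f$ that run the given test as a subroutine. So $f$ is randomized if the test is, and deterministic otherwise.

\subsubsection{The three steps suffice}

The next statement holds for any two sequences of distributions. A \emph{positive step function} is a function $h:\RR\to(0,\infty)$ that is constant on each of finitely many intervals partitioning $\RR$.

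\begin{proposition}\label{prop:perturb}
Let $\sigma>0$, let $\phi$ be given by~\eqref{eq:phi}, and let $Z_1,Z_2,\ldots$ be statistics satisfying~\eqref{eq:Z}. Let $t$ be a test such that
\begin{equation}\label{eq:hyp}
\limsup_{n\to\infty}J\big(h(Z_K)+\eta t\big)\le e^{\sigma^2}
\end{equation}
for every $K$, every positive step function $h$ and every $\eta>0$. If $t$ asymptotically achieves $(\alpha,\beta)$, then $\beta\le\phi(\alpha)$.
\end{proposition}

\begin{theorem}[Main theorem of~\cite{MW}]\label{thm:main}
Assume Conjecture~\ref{conj}. Let $\lambda$ and $\pi$ be as in Definition~\ref{def:model}, and let $\epsilon>0$. If a test running in time $\exp(O(n^{1-\epsilon}))$ asymptotically achieves $(\alpha,\beta)\in[0,1]^2$, then $\beta\le\phi(\alpha)$.
\end{theorem}

\begin{proof}
We may assume $\epsilon<1$. Call the test $t$, and fix $K,h,\eta$ as in Proposition~\ref{prop:perturb}. The function $f=h(Z_K)+\eta t$ is computable in time $\exp(O(n^{1-\epsilon}))$, and its values lie in a fixed finite set of positive numbers. Conjecture~\ref{conj}, with $\delta_1=1-\epsilon$ and $\delta_2=1-\epsilon/2$, and Lemma~\ref{lem:lowdeg} give $\limsup R(f)^2\le e^{\sigma^2}$. By~\eqref{eq:JR} this implies~\eqref{eq:hyp}, so the proposition applies.
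\end{proof}

\subsection{Discussion}

Theorem~\ref{thm:main} is conditional, exactly as in~\cite{MW}. We do not prove the conjecture, and we do not recover the reduction of~\cite{NW} to a weaker assumption.

The argument also gives the unconditional result for the Rademacher prior~\cite{ALR,EKJ} that is reproved in~\cite{MW}. Let $\pi$ be uniform on $\{\pm1\}$, let $x'$ be an independent copy of $x$, and let $L=d\PP/d\QQ$. For every bounded $f$, Cauchy--Schwarz and the standard formula for the second moment~\cite{PWBM} give
\[ R(f)^2\le\EE_\QQ[L^2]=\EE\, e^{\lambda^2\langle x,x'\rangle^2/(2n)}=\EE\big[\cosh(\lambda G/\sqrt n)^n\big]\le\EE\, e^{\lambda^2G^2/2}=e^{\sigma^2}. \]
Hence~\eqref{eq:hyp} holds for every test, whatever its runtime, and no test beats $\phi$.

\subsection{Proof Overview}

Let $\ell(z)=e^{\sigma z-\sigma^2/2}$ be the likelihood ratio of $\cN(\sigma,1)$ to $\cN(0,1)$. By Steps 2 and 3, bounded positive efficient functions have $J\le e^{\sigma^2}+o(1)$. By Step 1, a step function approximating $\ell(Z_K)$ nearly attains this value. At a near-maximum of a concave quadratic, the derivative in an admissible direction cannot be much above zero. In the direction of a test $t$, this says that $\EE_\PP[t]$ is at most about $\EE_\QQ[\ell(Z_K)\,t]$. So an efficient test does no better than it would if $\ell(Z_K)$ were the true likelihood ratio, and the usual proof of the Neyman--Pearson lemma finishes the argument.

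\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:cycles}}

\paragraph{The null distribution.}
Fix $k_1,\ldots,k_m\ge1$ with sum $N$, and expand
\[ \EE\prod_{j=1}^mC_{k_j}(W)=\sum_{\gamma_1,\ldots,\gamma_m}\EE\prod_{j=1}^mW_{\gamma_j}, \]
where $\gamma_j$ ranges over $k_j$-cycles. Each term is $O(n^{-N/2})$. A term vanishes if some edge $e$ belongs to only one of the cycles, because the factor $W_e$ (or $W_e^2-1/n$) is then centered and independent of all the others. So in a nonzero term every vertex that appears lies on at least two cycles, and at most $N/2$ vertices appear. There are $O(n^{(N-1)/2})$ terms with fewer than $N/2$ vertices, and together they contribute $o(1)$.

In the remaining nonzero terms, every vertex that appears lies on exactly two cycles. If two cycles meet at a vertex, each must contain the other's edges at that vertex, since no third cycle passes through it. They therefore meet at the neighboring vertices too, and continuing around shows that their edge sets are equal. Thus the cycles are matched into pairs with equal edge sets, and different pairs are vertex-disjoint.

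For a pair of $k$-cycles there are $(1+o(1))n^k$ choices of the first cycle $\gamma$, avoiding the other pairs. If $k\ge3$, there are $2k$ choices of the second, and $\EE W_\gamma^2=n^{-k}$. If $k\le2$, there are $k$ choices, and $\EE W_\gamma^2=2n^{-k}$. In both cases the pair contributes a factor $2k+o(1)$. Hence
\[ \EE\prod_{j=1}^mC_{k_j}(W)\ \longrightarrow\sum_{\substack{\text{perfect matchings }\mathcal M\\ \text{of }\{1,\ldots,m\}}}\ \prod_{\{j,j'\}\in\mathcal M}2k_j\One_{k_j=k_{j'}}. \]
By Wick's formula these are the mixed moments of independent $\cN(0,2k)$ variables. The method of moments proves the claim under $\QQ$.

\paragraph{The effect of the spike.}
It now suffices to show that $C_k(\lambda uu^\top+W)-C_k(W)\to\lambda^k$ in probability. In the product $Y_{i_1i_2}\cdots Y_{i_ki_1}$, choose either the noise $W_{ij}$ or the spike $\lambda u_iu_j$ from each factor, and sum over $k$-cycles. This gives $2^k$ sums. The all-noise sum, together with the centering when $k=2$, is $C_k(W)$.

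The all-spike sum is $\lambda^k\sum_\gamma u_{i_1}^2\cdots u_{i_k}^2$. When $x\ne0$, an event of probability $1-o(1)$, the sum over $\gamma$ is the chance that $k$ independent draws from the distribution $(u_i^2)_{i\le n}$ are distinct. It therefore lies between $1-\binom k2\sum_iu_i^4$ and $1$. By the law of large numbers, $\sum_iu_i^4=\sum_ix_i^4/\|x\|^4\to0$ in probability. So the all-spike sum tends to $\lambda^k$.

In each of the other sums, the noise factors form $p\ge1$ vertex-disjoint paths. If these have $q$ edges in total, they have $q-p$ interior vertices. An interior vertex carries no factor of $u$, an endpoint $i$ carries $u_i$, and a vertex $i$ off the paths carries $u_i^2$. Summing over the vertices off the paths gives a number in $[0,1]$. What remains is
\[ \sum_F c_FW^F,\qquad\text{with}\quad |c_F|\le\prod_{\text{endpoints }i\text{ of }F}|u_i|, \]
where $F$ ranges over labelings of the paths by distinct indices, $c_F$ depends only on $u$, and $W^F$ is the product of the $q$ corresponding entries of $W$. These entries are distinct and off-diagonal. So $W^F$ and $W^{F'}$ are orthogonal unless $F$ and $F'$ have the same edges, and at most $k!$ labelings share an edge set. Given $u$, the second moment of the sum is thus at most
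\[ k!\,n^{-q}\sum_Fc_F^2\le k!\,n^{-q}\,n^{q-p}\le k!/n, \]
using $\|u\|\le1$ at each endpoint. These sums therefore tend to $0$ in probability. \qed

\subsection{Proof of Lemma~\ref{lem:lowdeg}}

Let $(x',u')$ be an independent copy of $(x,u)$, and put $a=\lambda\sqrt n\,\langle u,u'\rangle$. We start with the standard overlap bound (see~\cite{KWB}), including its derivation for completeness. Rescale the entries of $Y$ on and above the diagonal so that they form a standard Gaussian vector under $\QQ$. Under $\PP$ this vector is shifted by a vector $\theta=\theta(u)$, and $\theta'=\theta(u')$ satisfies $\langle\theta,\theta'\rangle=a^2/2$. The products $\He_\kappa$ of monic Hermite polynomials, indexed by multi-indices $\kappa$, are orthogonal under $\QQ$, with $\EE_\QQ[\He_\kappa^2]=\kappa!$ and $\EE_\PP[\He_\kappa]=\EE[\theta^\kappa]$. Expanding a polynomial $g$ of degree at most $D$ in this basis and applying Cauchy--Schwarz and the multinomial theorem,
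\begin{equation}\label{eq:overlap}
R(g)^2\le\sum_{|\kappa|\le D}\frac{(\EE\,\theta^\kappa)^2}{\kappa!}=\EE\sum_{d\le D}\frac{a^{2d}}{2^d\,d!}=\EE\sum_{d\le D}\frac{(aG)^{2d}}{(2d)!}.
\end{equation}
The last step is the Hubbard--Stratonovich linearization, here just the identity $\EE G^{2d}=(2d)!/(2^dd!)$.

We now trade the bound on the degree for a bound on $G$. Choose $r=r_n$ with $D+1=o(r^2)$ and $r^2=o(n)$. For all $d\le D$,
\[ \EE\big[G^{2d}\One_{|G|>r}\big]\le\frac{\EE G^{2d+2}}{r^2}\le\frac{2D+1}{r^2}\,\EE G^{2d}. \]
Restricting~\eqref{eq:overlap} to $|G|\le r$ thus loses only a factor $1-o(1)$. After doing so we may add the nonnegative terms with $d>D$, obtaining
\begin{equation}\label{eq:cosh}
\sup_{\deg g\le D}R(g)^2\le(1+o(1))\,\EE\big[\One_{|G|\le r}\cosh(aG)\big].
\end{equation}

Fix $\lambda<\mu<\nu<1$. By Chernoff's bound, both $\|x\|^2$ and $\|x'\|^2$ are at least $(\lambda/\mu)n$ outside an event of probability $e^{-\Omega(n)}$. That event contributes $o(1)$ to~\eqref{eq:cosh}, because $|aG|\le r\sqrt n=o(n)$ when $|G|\le r$. Outside it, $|a|\le\mu|\langle x,x'\rangle|/\sqrt n$. Writing $M(s)=\EE e^{sx_1x_1'}$ and using the symmetry of $G$, we get
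\[ \EE\big[\One_{|G|\le r}\cosh(aG)\big]\le\EE\big[\One_{|G|\le r}\,M(\mu G/\sqrt n)^n\big]+o(1). \]
The variable $x_1x_1'$ has mean $0$ and variance $1$, and $M$ is finite near $0$ because $\pi$ is subgaussian. So $\log M(s)\sim s^2/2$ as $s\to0$. Since $r/\sqrt n\to0$, for large $n$ we have $M(\mu G/\sqrt n)^n\le e^{\nu^2G^2/2}$ whenever $|G|\le r$. The limit superior of~\eqref{eq:cosh} is therefore at most $\EE e^{\nu^2G^2/2}=(1-\nu^2)^{-1/2}$. Let $\nu$ decrease to $\lambda$. \qed

\subsection{Proof of Proposition~\ref{prop:perturb}}

We may assume $0<\alpha<1$. Indeed, $\phi(1)=1$, and a test achieving $(0,\beta)$ also achieves $(\alpha,\beta)$ for all $\alpha>0$, while $\phi$ is continuous at $0$.

Let $\ell(z)=e^{\sigma z-\sigma^2/2}$, $\tau=\Phi^{-1}(1-\alpha)$ and $c=\ell(\tau)$. Then $\EE\,\ell(G)^2=e^{\sigma^2}$, and $\EE\,\psi(G+\sigma)=\EE[\ell(G)\psi(G)]$ for every bounded $\psi$. Since $\ell$ is increasing and $\Pr\{G>\tau\}=\alpha$,
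\begin{equation}\label{eq:NP}
c\alpha+\EE(\ell(G)-c)_+=\EE[\ell(G)\One_{G>\tau}]=\Pr\{G+\sigma>\tau\}=\phi(\alpha).
\end{equation}

Fix $K,h,\eta$ and write $H=h(Z_K)$. As $t\in\{0,1\}$, we have $Ht\le ct+(H-c)_+$ and $t^2\le1$. Expanding the square,
\[ J(H+\eta t)\ge J(H)+2\eta\Big(\EE_\PP[t]-c\,\EE_\QQ[t]-\EE_\QQ(H-c)_+\Big)-\eta^2. \]
Let $n\to\infty$ and then $K\to\infty$. Since $h$ is bounded and has finitely many discontinuities, \eqref{eq:Z} shows that $\EE_\QQ(H-c)_+$ tends to $\EE(h(G)-c)_+$ and that $J(H)$ tends to
\[ 2\,\EE[\ell(G)h(G)]-\EE\,h(G)^2=e^{\sigma^2}-\EE(\ell(G)-h(G))^2. \]
By~\eqref{eq:hyp} the left side is asymptotically at most $e^{\sigma^2}$. The two terms $e^{\sigma^2}$ cancel, leaving
\[ 2\eta\Big(\beta-c\alpha-\EE(h(G)-c)_+\Big)\le\EE(\ell(G)-h(G))^2+\eta^2. \]
Now let $h$ run through positive step functions with $h(G)\to\ell(G)$ in $L^2$. By~\eqref{eq:NP} we obtain $\beta-\phi(\alpha)\le\eta/2$. Since $\eta>0$ was arbitrary, $\beta\le\phi(\alpha)$. \qed

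\addcontentsline{toc}{section}{References}

\begin{thebibliography}{PWBM18}

\bibitem[ALR87]{ALR}
Michael Aizenman, Joel L. Lebowitz, and David Ruelle.
Some rigorous results on the Sherrington--Kirkpatrick spin glass model.
\emph{Communications in Mathematical Physics}, 112:3--20, 1987.

\bibitem[Ban18]{Ban}
Debapratim Banerjee.
Contiguity and non-reconstruction results for planted partition models: the dense case.
\emph{Electronic Journal of Probability}, 23, 2018.

\bibitem[BL17]{BL}
Jinho Baik and Ji Oon Lee.
Fluctuations of the free energy of the spherical Sherrington--Kirkpatrick model with ferromagnetic interaction.
\emph{Annales Henri Poincar\'e}, 18:1867--1917, 2017.

\bibitem[BM18]{BM}
Debapratim Banerjee and Zongming Ma.
Asymptotic normality and analysis of variance of log-likelihood ratios in spiked random matrix models.
arXiv:1804.00567, 2018.

\bibitem[BMV$^+$18]{BMV}
Jess Banks, Cristopher Moore, Roman Vershynin, Nicolas Verzelen, and Jiaming Xu.
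Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization.
\emph{IEEE Transactions on Information Theory}, 64(7):4872--4894, 2018.

\bibitem[CL22]{CL}
Hye Won Chung and Ji Oon Lee.
Weak detection in the spiked Wigner model.
\emph{IEEE Transactions on Information Theory}, 68(11):7427--7453, 2022.

\bibitem[EKJ20]{EKJ}
Ahmed El Alaoui, Florent Krzakala, and Michael I. Jordan.
Fundamental limits of detection in the spiked Wigner model.
\emph{The Annals of Statistics}, 48(2):863--885, 2020.

\bibitem[FP07]{FP}
Delphine F\'eral and Sandrine P\'ech\'e.
The largest eigenvalue of rank one deformation of large Wigner matrices.
\emph{Communications in Mathematical Physics}, 272:185--228, 2007.

\bibitem[Hop18]{Hop}
Samuel Hopkins.
\emph{Statistical Inference and the Sum of Squares Method}.
PhD thesis, Cornell University, 2018.

\bibitem[HS17]{HS}
Samuel B. Hopkins and David Steurer.
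Efficient Bayesian estimation from few samples: community detection and related problems.
In \emph{Symposium on Foundations of Computer Science (FOCS)}, pages 379--390, 2017.

\bibitem[Jan95]{Jan}
Svante Janson.
Random regular graphs: asymptotic distributions and contiguity.
\emph{Combinatorics, Probability and Computing}, 4(4):369--405, 1995.

\bibitem[KWB19]{KWB}
Dmitriy Kunisky, Alexander S. Wein, and Afonso S. Bandeira.
Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio.
arXiv:1907.11636, 2019.

\bibitem[MW25]{MW}
Ankur Moitra and Alexander S. Wein.
Precise error rates for computationally efficient testing.
\emph{The Annals of Statistics}, 53(2):854--878, 2025.
The corrected conjecture appears in arXiv:2311.00289v3.

\bibitem[NR25]{NR}
Ansh Nagda and Prasad Raghavendra.
On optimal distinguishers for Planted Clique.
arXiv:2505.01990, 2025.

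\bibitem[NW26]{NW}
Ansh Nagda and Alexander S. Wein.
From weak to strong testing in Gaussian models.
arXiv:2609.36050, 2026.

\bibitem[PWBM18]{PWBM}
Amelia Perry, Alexander S. Wein, Afonso S. Bandeira, and Ankur Moitra.
Optimality and sub-optimality of PCA I: spiked random matrix models.
\emph{The Annals of Statistics}, 46(5):2416--2451, 2018.

\bibitem[TTV09]{TTV}
Luca Trevisan, Madhur Tulsiani, and Salil Vadhan.
Regularity, boosting, and efficiently simulating every high-entropy distribution.
In \emph{IEEE Conference on Computational Complexity (CCC)}, pages 126--136, 2009.

\end{thebibliography}

\end{document}
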